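\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[von Neumann equivalence and exactness]{A short proof that von Neumann equivalence preserves group exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Battseren's theorem that exactness passes from a countable group to its von Neumann equivalence subgroups. The proof averages a fundamental domain in the trace norm and then takes a square root.
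\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}
Von Neumann equivalence (vNE) is a common weakening of measure equivalence (ME) and W*-equivalence (W*E). It was defined by Ishan, Peterson and Ruth \cite{IPR19}, who showed that it preserves amenability, the Haagerup property, property (T) and proper proximality. Ishan \cite{Ish24} added weak amenability, the weak Haagerup property and the approximation property to this list.

Exactness of a countable group means exactness of its reduced $C^*$-algebra \cite{KW99}. By the work of Guentner--Kaminker \cite{GK02} and Ozawa \cite{Oz00}, it coincides with Yu's property A. Its invariance under ME and W*E was obtained in \cite{Oz07} through the theory of weakly exact von Neumann algebras. The general result, which we reprove here, is due to Battseren.

\begin{thm}[{\cite[Theorem 1]{Bat22}}]\label{thm}
Every vNE-subgroup $\Gamma$ of an exact countable discrete group $\Lambda$ is exact. Hence exactness is an invariant of vNE.
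\end{thm}

\begin{cor}[\cite{Oz07}]\label{cor}
Exactness is an invariant of ME and of W*E.
\end{cor}

The only earlier proof of Theorem \ref{thm} that we know is that of \cite{Bat22}. It induces a kernel from $\Lambda$ to $\Gamma$ by the method of \cite{Ish24} and perturbs it to a second kernel, which need not be positive definite. It then estimates the cb-norm of this kernel, its values on tubes and the uniform decay of its rows, and concludes by a characterization of exact $C^*$-algebras through completely bounded finite rank maps.

We do not induce a kernel. Property A of $\Lambda$ gives an averaging map $T$ on the coupling which is contractive and almost $\Lambda$-invariant for the trace norm. Any two $\Gamma$-translates of the fundamental domain of $\Lambda$ differ by a limit of $\Lambda$-coboundaries, so $T$ sends neighbouring translates to nearby positive operators. The square roots of these operators are the vectors we need. Their kernel is automatically positive definite. No uniform decay has to be proved, because a bound on the $\ell^2$-norms of the rows already gives exactness, straight from the definition (Lemma \ref{lem criterion}). Apart from the implication from exactness to property A, the proof uses only basic facts on traces and on the minimal tensor product.

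Two ideas are taken from \cite{Bat22}: cutting down by finitely many translates of the fundamental domain of $\Gamma$, and replacing finite support of a kernel by an $\ell^2$ condition. The map $T$ is the predual form of the usual averaging for amenable actions \cite{AD87}, and the passage to square roots is the familiar device of \cite{Con76}.

Section \ref{sec prel} contains the definitions and the criterion for exactness. Theorem \ref{thm} is proved in Section \ref{sec proof}.

\section{Preliminaries}\label{sec prel}

\subsection{Group algebras}
All groups are countable and discrete. For a group $G$, let $\rho$ be the right regular representation on $\ell^2(G)$, so that $(\rho_gf)(x)=f(xg)$. It generates the reduced $C^*$-algebra $C^*_\rho(G)$, which carries the trace $\tau$ with $\tau(\rho_g)=0$ for $g\neq e$ and $\tau(1)=1$. Tensor products of $C^*$-algebras are minimal.

\subsection{Semifinite von Neumann algebras}
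Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr$. We write $\|x\|_1=\Tr(|x|)$ and $\|x\|_2=\Tr(x^*x)^{1/2}$, and we let $\m$ be the ideal of all $x\in M$ with $\|x\|_1<\infty$. Recall that $\|xy\|_1\leq\|x\|_2\|y\|_2$. The following facts are standard. The third is the Powers--St{\o}rmer inequality \cite{PS70}.

\begin{lem}\label{lem trace}
\leavevmode
\begin{enumerate}
\item If $r\in\m$ is a projection and $(e_i)$ is a net of projections increasing to $1$, then $\|r-e_ir\|_1=\|r-re_i\|_1\to0$.
\item If $x\in\m$ and $(b_s)$, $(c_s)$ are finite self-adjoint families in $M$, then
\[
\sum_s\|b_sxc_s\|_1\leq\Big\|\sum_sb_s^2\Big\|^{1/2}\Big\|\sum_sc_s^2\Big\|^{1/2}\|x\|_1 .
\]
\item If $a,b\in M_+$ and $a^2,b^2\in\m$, then $\|a-b\|_2^2\leq\|a^2-b^2\|_1$.
\item If $z_s\in M$ and $r_s\in M$ are finite families and the $r_s$ are projections, then the support projection of $\sum_sz_sr_sz_s^*$ has trace at most $\sum_s\Tr(r_s)$.
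\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\|r(1-e_i)\|_1\leq\|r\|_2\|r(1-e_i)\|_2$, which tends to $0$ by normality.

(2) Write $x=vw$ with $\|v\|_2^2=\|w\|_2^2=\|x\|_1$, and apply the Cauchy--Schwarz inequality to $\sum_s\|b_sv\|_2\|wc_s\|_2$.

(3) Let $d=a-b$ have sign $u$. Since $2(a^2-b^2)=d(a+b)+(a+b)d$ and $a+b\geq\pm d$, we get $\Tr(u(a^2-b^2))=\Tr((d_++d_-)(a+b))\geq\Tr(d^2)$.

(4) The support is the join of the left supports of the $z_sr_s$, and these are equivalent to subprojections of the $r_s$.
\end{proof}

\subsection{ME, W*E, and vNE}
\begin{defn}[\cite{IPR19,Bat22}]\label{defn vNE}
A \emph{fundamental domain} for an action $\sigma$ of $G$ on $M$ is a projection $p\in M$ with $\sum_{g\in G}\sigma_g(p)=1$ in the strong operator topology. A group $\Gamma$ is a \emph{vNE-subgroup} of $\Lambda$ if $\Gamma\times\Lambda$ has a trace preserving action on some nonzero $(M,\Tr)$ such that $\Gamma$ has a fundamental domain $q$ and $\Lambda$ has a fundamental domain $p$ with $\Tr(p)<\infty$. The groups are \emph{von Neumann equivalent} if this can be arranged with $\Tr(q)<\infty$ as well.
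\end{defn}

Measure equivalence is the case of abelian $M$. An isomorphism of the group von Neumann algebras, that is, a W*-equivalence, gives such an action on $M=\B(\ell^2(\Lambda))$ \cite[Section 1]{IPR19}. So Corollary \ref{cor} is contained in Theorem \ref{thm}.

\subsection{Group exactness}
A group $G$ is \emph{exact} if, for $A=C^*_\rho(G)$ and every closed ideal $J$ of a $C^*$-algebra $B$, the kernel of $A\otimes B\to A\otimes(B/J)$ is $A\otimes J$. For $\Lambda$ we use exactness in the form of property A.

\begin{thm}[\cite{GK02,Oz00}; see {\cite[Theorems 1.2.4 and 4.3.9]{Wil09}}]\label{thm A}
A group $G$ is exact if and only if for every finite $E\subseteq G$ and $\delta>0$ there are a finite $F\subseteq G$ and nonnegative unit vectors $\xi_x\in\ell^2(G)$, $x\in G$, such that $\supp\xi_x\subseteq xF$ and $\|\xi_{xt}-\xi_x\|\leq\delta$ for all $x\in G$ and $t\in E$.
\end{thm}

For $\Gamma$ we use the criterion below. It should be compared with \cite[Lemma 11]{Bat22}, where the series in (2) is required to converge uniformly in $x$.

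\begin{lem}\label{lem criterion}
Suppose that for every finite $I\subseteq G$ and $\varepsilon>0$ there are vectors $\eta_x$, $x\in G$, in the unit ball of a Hilbert space such that the kernel $k(x,y)=\langle\eta_y,\eta_x\rangle$ satisfies
\begin{enumerate}
\item $|1-k(x,xg)|\leq\varepsilon$ for all $x\in G$ and $g\in I$,
\item $C:=\sup_{x\in G}\sum_{y\in G}|k(x,y)|^2<\infty$.
\end{enumerate}
Then $G$ is exact. The constant $C$ may depend on $I$ and $\varepsilon$.
\end{lem}
\begin{proof}
Let $A,B,J$ be as above. Given $k$, define a contraction $V$ by $V\delta_x=\delta_x\otimes\eta_x$. The Schur multiplier $S_k(a)=V^*(a\otimes1)V$ is completely contractive, and $S_k(\rho_g)=m_g\rho_g$, where $m_g$ is multiplication by $x\mapsto k(x,xg)$. Put
\[
\Phi=S_k\otimes\id:A\otimes B\to\B(\ell^2(G))\otimes B,\qquad P=\tau\otimes\id:A\otimes B\to B.
\]
For a finite sum $z=\sum_g\rho_g\otimes b_g$, writing $\Phi(z)$ as a row times a column gives
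\begin{equation}\label{eq row}
\|\Phi(z)\|^2\leq\Big\|\sum_gm_gm_g^*\Big\|\,\Big\|\sum_gb_g^*b_g\Big\|\leq C\|P(z^*z)\|.
\end{equation}
By continuity, $\|\Phi(z)\|^2\leq C\|P(z^*z)\|$ for all $z\in A\otimes B$.

Now let $z$ be in the kernel of $A\otimes B\to A\otimes(B/J)$, so that $P(z^*z)\in J$. Take an approximate unit $(u_i)$ of $J$ and put $z_i=z(1\otimes(1-u_i))$. Then $P(z_i^*z_i)=(1-u_i)P(z^*z)(1-u_i)\to0$, and so $\Phi(z_i)\to0$ by \eqref{eq row}. Since $z_i-\Phi(z_i)=(z-\Phi(z))(1\otimes(1-u_i))$, it follows that
\[
\limsup_i\|z_i\|\leq\|z-\Phi(z)\|.
\]
The left side does not depend on $k$. The right side can be made arbitrarily small, because $\Phi$ is a contraction and moves $\rho_g\otimes b$ by at most $\varepsilon\|b\|$ when $g\in I$. Hence $z=\lim_iz(1\otimes u_i)\in A\otimes J$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec proof}
Let $\Lambda$ be exact, and let $(M,\Tr)$, $\sigma$, $p$ and $q$ be as in Definition \ref{defn vNE}. Scale the trace so that $\Tr(p)=1$. The letters $\beta,\gamma$ denote elements of $\Gamma$, and $s,t,u$ denote elements of $\Lambda$. Exactness of $\Lambda$ enters only through the next lemma.

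\begin{lem}\label{lem average}
For every finite $E\subseteq\Lambda$ and $\delta>0$ there are a finite $F\subseteq\Lambda$ and elements $a_s\in M_+$, $s\in F$, with $\sum_sa_s^2=1$, such that the positive map
\[
T:M\to M,\qquad T(x)=\sum_{s\in F}\sigma_s^{-1}(a_sxa_s),
\]
satisfies, for all $x\in\m$ and $t\in E$,
\[
\Tr(T(x))=\Tr(x),\qquad\|T(x)\|_1\leq\|x\|_1,\qquad\|T(x-\sigma_t^{-1}(x))\|_1\leq2\delta\|x\|_1.
\]
\end{lem}
\begin{proof}
Take $F$ and $\xi$ from Theorem \ref{thm A}, and for $s\in\Lambda$ put
\[
a_s=\sum_{u\in\Lambda}\xi_u(us)\,\sigma_u^{-1}(p).
\]
Then $a_s=0$ for $s\notin F$, and $\sum_sa_s^2=1$. So $T$ preserves the trace, and it is $\|\cdot\|_1$-contractive by Lemma \ref{lem trace}(2). Fix $t\in E$ and put $b_s=\sigma_t(a_s)=\sum_u\xi_{ut}(uts)\sigma_u^{-1}(p)$ and $c_s=a_{ts}$. Then $\sum_sb_s^2=\sum_sc_s^2=1$ and
\[
\sum_s(c_s-b_s)^2=\sum_u\|\xi_u-\xi_{ut}\|^2\,\sigma_u^{-1}(p)\leq\delta^2.
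\]
The last assertion follows from Lemma \ref{lem trace}(2), since
\begin{align*}
T(x-\sigma_t^{-1}(x))&=\sum_s\sigma_{ts}^{-1}(c_sxc_s-b_sxb_s)\\
&=\sum_s\sigma_{ts}^{-1}\big((c_s-b_s)xc_s+b_sx(c_s-b_s)\big).\qedhere
\end{align*}
\end{proof}

Fix a finite set $I\subseteq\Gamma$ and $\varepsilon>0$. We construct vectors as in Lemma \ref{lem criterion}, with $3\varepsilon$ in place of $\varepsilon$.

For $\beta\in I$ and $t\in\Lambda$ put $x_{\beta,t}=\sigma_\beta(p)\sigma_t(p)$, so that $\|x_{\beta,t}\|_1\leq1$. Both $p$ and $\sigma_\beta(p)$ are fundamental domains for $\Lambda$. Hence Lemma \ref{lem trace}(1) gives
\[
\sum_tx_{\beta,t}=\sigma_\beta(p)\qquad\text{and}\qquad\sum_t\sigma_t^{-1}(x_{\beta,t})=\sum_t\sigma_t^{-1}(\sigma_\beta(p))\,p=p,
\]
with convergence in $\|\cdot\|_1$. Choose a finite nonempty $E\subseteq\Lambda$ such that
\[
\Big\|\sigma_\beta(p)-p-\sum_{t\in E}\big(x_{\beta,t}-\sigma_t^{-1}(x_{\beta,t})\big)\Big\|_1\leq\varepsilon\qquad(\beta\in I),
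\]
and apply Lemma \ref{lem average} to $E$ and $\delta=\varepsilon/(2|E|)$. As $\sigma_\gamma$ preserves $\|\cdot\|_1$ and commutes with $\sigma_t$, we obtain
\begin{equation}\label{eq invariant}
\|T(\sigma_{\gamma\beta}(p))-T(\sigma_\gamma(p))\|_1\leq\varepsilon+2\delta|E|=2\varepsilon\qquad(\gamma\in\Gamma,\ \beta\in I).
\end{equation}

By Lemma \ref{lem trace}(1) again, there is a finite $S\subseteq\Gamma$ such that the projection $q_S=\sum_{\gamma\in S}\sigma_\gamma(q)$ satisfies $\|p-q_Spq_S\|_1\leq\varepsilon$. Define
\[
h_\gamma=T(\sigma_\gamma(q_Spq_S))\in M_+,\qquad\eta_\gamma=h_\gamma^{1/2}\in L^2(M,\Tr),\qquad k(\gamma,\beta)=\Tr(\eta_\gamma\eta_\beta).
\]
The kernel $k$ is real, and $\|\eta_\gamma\|_2^2=\Tr(q_Spq_S)\in[1-\varepsilon,1]$.

We check condition (1) of Lemma \ref{lem criterion}. We have $\|h_\gamma-T(\sigma_\gamma(p))\|_1\leq\varepsilon$ for every $\gamma$. So for $\beta\in I$, Lemma \ref{lem trace}(3) and \eqref{eq invariant} give
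\[
\|\eta_{\gamma\beta}-\eta_\gamma\|_2^2\leq\|h_{\gamma\beta}-h_\gamma\|_1\leq4\varepsilon.
\]
Expanding the left side yields $1-3\varepsilon\leq k(\gamma,\gamma\beta)\leq1$.

We check condition (2). Let $e_\gamma$ be the support projection of $h_\gamma$. By the formula for $T$, the operator $h_\gamma$ is a sum of $|F|$ terms $zrz^*$, where each $r$ is a translate of $p$. So $\Tr(e_\gamma)\leq|F|$ by Lemma \ref{lem trace}(4). Moreover, $q_Spq_S\leq q_S$ and $\sum_{\beta\in\Gamma}\sigma_\beta(q_S)=|S|$, whence
\[
\sum_{\beta\in\Gamma}h_\beta\leq|S|\,T(1)\leq|S||F|.
\]
Since $\eta_\gamma=\eta_\gamma e_\gamma$ and $\|\eta_\gamma\|_2\leq1$, the Cauchy--Schwarz inequality gives
\[
\sum_{\beta\in\Gamma}k(\gamma,\beta)^2\leq\sum_{\beta\in\Gamma}\|e_\gamma\eta_\beta\|_2^2=\sum_{\beta\in\Gamma}\Tr(e_\gamma h_\beta e_\gamma)\leq|S||F|^2
\]
for every $\gamma\in\Gamma$. By Lemma \ref{lem criterion}, $\Gamma$ is exact. \qed

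\begin{rem}
No statement of \cite{Bat22} is used above. In particular, we avoid one step of its arXiv version that we could not verify. In the notation of that paper, the ``last term'' of Section 3 is the modulus of the inner product of $\hat\xi(\gamma)$ with $\sum_t\sigma_{(\gamma\beta,t)}(w)p\otimes\xi(t)$ for $w=p_\beta^*-p$. The estimate there is carried out for $w=p_\beta-p$ and uses $pw=w$. The two choices agree when $M$ is abelian, but not in general.
\end{rem}

\begin{thebibliography}{KW99}

\bibitem[AD87]{AD87}
C.~Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987), 297--315.

\bibitem[Bat22]{Bat22}
B.-O. Battseren, \emph{Von Neumann equivalence and group exactness}, arXiv:2202.13872. All references are to the arXiv version.

\bibitem[Con76]{Con76}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

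\bibitem[GK02]{GK02}
E.~Guentner and J.~Kaminker, \emph{Exactness and the Novikov conjecture}, Topology \textbf{41} (2002), 411--418.

\bibitem[IPR19]{IPR19}
I.~Ishan, J.~Peterson, and L.~Ruth, \emph{Von Neumann equivalence and properly proximal groups}, arXiv:1910.08682.

\bibitem[Ish24]{Ish24}
I.~Ishan, \emph{On von Neumann equivalence and group approximation properties}, Groups Geom. Dyn. \textbf{18} (2024), 737--747.

\bibitem[KW99]{KW99}
E.~Kirchberg and S.~Wassermann, \emph{Exact groups and continuous bundles of $C^*$-algebras}, Math. Ann. \textbf{315} (1999), 169--203.

\bibitem[Oz00]{Oz00}
N.~Ozawa, \emph{Amenable actions and exactness for discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 691--695.

\bibitem[Oz07]{Oz07}
N.~Ozawa, \emph{Weakly exact von Neumann algebras}, J. Math. Soc. Japan \textbf{59} (2007), 985--991.

\bibitem[PS70]{PS70}
R.~T. Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

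\bibitem[Wil09]{Wil09}
R.~Willett, \emph{Some notes on property A}, Limits of graphs in group theory and computer science, EPFL Press, Lausanne, 2009, 191--281.

\end{thebibliography}

\end{document}
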